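# Short non-simple geodesics on random hyperbolic surfaces: a Cox approximation with power-saving error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that, on a Weil–Petersson random surface of genus $g$, the figure-eight lengths near $\log g-\log\log g$ converge to a Poisson process. We approximate the entire non-simple length spectrum up to $\log g$ by an explicit Cox cluster process, with total variation error $O(g^{-1/25})$. It follows that Huang's limit holds in total variation at the exact rate $\log\log g/\log g$, and that the best Poisson approximation has error of exact order $1/\log g$. We also find the law of the non-simple systole up to a power-saving error. For each $k\ge2$ we find the limit law of the shortest geodesic with at least $k$ self-intersections, which is not of Gumbel type.

## 1. Introduction

Let $X$ be a closed hyperbolic surface of genus $g$, sampled from the Weil–Petersson probability measure. Closed geodesics are primitive and unoriented, and $i(\gamma)$ denotes the self-intersection number. A *figure-eight* has $i(\gamma)=1$. Let $\ell_k$ be the least length of a closed geodesic with $i(\gamma)\ge k$. Put
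$$H=\log g,\quad a_g=H-\log H,\quad v=8\pi^2g,\quad c_x=\cosh\tfrac x2,\quad s_x=\sinh\tfrac x2 .$$

### Previous results

Mirzakhani and Petri [MP] showed that the bounded part of the length spectrum converges to a Poisson process with intensity
$$\nu(dx)=\frac{2s_x^2}{x}\,dx .$$
Improving on Nie, Wu and Xue [NWX], He, Shen, Wu and Xue [HSWX] showed that $\ell_1-a_g$ is tight.

The strongest previous result is due to Huang [Hu]. Let $\Xi_g$ be the point process of figure-eight lengths minus $a_g$. Let $\Pi$ be the Poisson process with intensity $e^s\,ds/(8\pi^2)$. Huang's main theorem says that $\Xi_g\Rightarrow\Pi$, and that counts in finitely many fixed intervals or left half-lines converge in total variation. He also finds the limiting cuff proportions and the limiting moments of $\ell_1-a_g$. In particular,
$$\mathbb E\ell_1=a_g+\log(8\pi^2)-\gamma_E+o(1),$$
where $\gamma_E$ is Euler's constant.

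These limit theorems have no rate. The process limit concerns only figure-eights, in windows containing $O(1)$ points on average. For $\ell_k$ with $k\ge2$ there are deterministic bounds (see [EP]), but I know of no previous limit law.

### The model

A *pair of pants* in $X$ is an embedded three-holed sphere with three distinct geodesic cuffs. Almost surely the cuff lengths are distinct. We call their increasing list $(x,y,z)$ the *shape*. Let $\mathsf P_g$ be the point process of the shapes of all pairs of pants in $X$.

Define a Cox process $\mathsf Q_g$ as follows. First sample a Poisson process of *roots* $x>0$ with intensity $\nu$. Then, independently for each root $x$, sample points $(x,y,z)$ from a Poisson process with intensity
$$\kappa_x(dy\,dz)=\frac{4x}{v\,s_x}\,s_ys_z\,\mathbf 1_{x<y<z}\,dy\,dz .$$
The mean measure of $\mathsf Q_g$ is
$$\mu=\frac8v\,s_xs_ys_z\,\mathbf 1_{x<y<z}\,dx\,dy\,dz .$$
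For a set $A$ of shapes, $\kappa_x(A)$ denotes the mass of its slice at $x$.

In a pair of pants with cuff lengths $p,q,r$, a *$j$-corkscrew* is a figure-eight with one of its two loops traversed $j$ times. It has exactly $j$ self-intersections. If it winds $j$ times around $p$ and once around $q$, its length $\ell$ satisfies
$$\cosh\tfrac\ell2=U_{j+1}(p)\,c_q+U_j(p)\,c_r,\qquad U_j(p)=s_{jp}/s_p; \tag{1}$$
see [Ba, §3] or [HWX, §3]. A pair of pants has three 1-corkscrews, and six $j$-corkscrews for each $j\ge2$. Put
$$A_{k,L}=\{0<x<y<z:\ U_{k+1}(x)c_y+U_k(x)c_z\le c_L\}.$$
We check in §6 that this is the set of shapes carrying a $k$-corkscrew of length at most $L$.

### New results

Throughout, $S\in\mathbb R$ is fixed and $g$ is large. The distance $d_{TV}$ is the total variation distance between the laws of whole point processes.

**Theorem A (pairs of pants).** There is an absolute constant $C$ such that, for every Borel set $A\subset A_{1,H+S}$,
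$$d_{TV}(\mathsf P_g|_A,\ \mathsf Q_g|_A)=O_S\big(H^Cg^{-1/11}e^{4\mu(A)}\big).$$

Let $\Sigma_g$ be the point process of the pairs $(\ell(\gamma),i(\gamma))$ over all non-simple closed geodesics of $X$. Let $\Sigma_g^*$ be obtained from $\mathsf Q_g$ by listing $(\ell,j)$ for every $j$-corkscrew of every point, using (1).

**Theorem B (the non-simple spectrum).** On $\{\ell\le\log g\}$,
$$d_{TV}(\Sigma_g,\Sigma_g^*)=O(g^{-1/25}).$$
On $\{\ell\le a_g+S\}\cup\{\ell\le H+S,\ i\ge2\}$, the distance is $O_S(g^{-1/12})$.

The first window contains about $(\log g)/(8\pi^2)$ geodesics.

**Theorem C (sharp Poisson rates).** Restrict all processes to $(-\infty,S]$. Then
$$d_{TV}(\Xi_g,\Pi)\asymp_S\frac{\log\log g}{\log g},\qquad \inf_{\Pi'\text{ Poisson}}d_{TV}(\Xi_g,\Pi')\asymp_S\frac1{\log g}.$$

The first upper bound implies [Hu, Theorem 1.1]. The second lower bound shows that no Poisson model can reach the accuracy of Theorem B.

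For the last theorem put
$$c_*=3+4\log3,\qquad f_k(x)=\frac{x}{s_x\,U_k(x)\,(U_k(x)+U_{k+1}(x))}.$$

**Theorem D (systoles).**

(i) Uniformly for $0\le L\le H$, with $t=e^L/v$,
$$\mathbb P(\ell_1>L)=\exp\Big(-(L-c_*)t+\int_0^\infty\big(e^{-2tf_1}-1+2tf_1\big)d\nu\Big)+O(g^{-1/25}).$$
Moreover,
$$\mathbb E\ell_1=a_g+\log(8\pi^2)-\gamma_E+\frac{\log H+c_*+\gamma_E-\log(8\pi^2)}H+O\Big(\frac{\log^2H}{H^2}\Big).$$

(ii) For fixed $k\ge2$, uniformly for $s\le S$,
$$\mathbb P(\ell_k>\log g+s)=\exp\Big(-\int_0^\infty\big(1-e^{-e^sf_k/(4\pi^2)}\big)d\nu\Big)+O_{k,S}(g^{-1/12}).$$

The integral in (ii) is asymptotic to a multiple of $e^s$ as $s\to-\infty$. As $s\to+\infty$ it tends to infinity but is $o(e^s)$. So $\ell_k-\log g$ has a proper limit law, which is not a reflected Gumbel law. The exponents in the error terms are not optimized.

### Method

We encode a pair of pants by its shortest cuff and one arc. A tuple of pants is *regular* if these graphs are disjoint apart from shared cuffs and do not separate $X$. We compute the expected number of regular tuples with up to $\log g$ members. We then cut out a regular tuple and show that, with high conditional probability, every further pair of pants extends it regularly. This avoids classifying the ways in which pants can intersect. The exclusion of short subsurfaces follows the tangle-free idea of [MT].

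We write $F\lesssim G$ for $F\le C_SH^CG$ with $C$ absolute. We use the parameters
$$L_+=H+S,\qquad \Omega=A_{1,L_+},\qquad \rho=g^{-1/11},\qquad R=\tfrac{10}{11}H,\qquad T=\tfrac{12}{11}H .$$

## 2. Volume estimates

Let $V_{h,n}(\mathbf b)$ be the volume of $\mathcal M_{h,n}(\mathbf b)$. Write $V_{h,n}=V_{h,n}(\mathbf 0)$, $V_g=V_{g,0}$ and $\psi(b)=2s_b/b$. We use Mirzakhani's integration formula [M1] and the following facts.

**(V1)** [M1; MZ, §§2–3] One has
$$V_{h,n}(2\mathbf b)=\sum_{\mathbf d}[\tau_{\mathbf d}]_{h,n}\prod_i\frac{b_i^{2d_i}}{(2d_i+1)!},\qquad 0\le[\tau_{\mathbf d}]_{h,n}\le V_{h,n}.$$
The sum is finite and the coefficients are symmetric. In particular, $V_{h,n}(\mathbf b)\le V_{h,n}\prod_i\psi(b_i)$.

**(V2)** [M2, Lemma 3.2] For $n\ge4$, $V_{h,n}\le V_{h+1,n-2}$.

**(V3)** [MZ, Theorem 1.8] There is a constant $C_0>0$ such that, for $n^2=o(h)$,
$$V_{h,n}=C_0h^{-1/2}(2h-3+n)!\,(4\pi^2)^{2h-3+n}\big(1+O((1+n^2)/h)\big).$$

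**(V4)** [MZ, recursion (III) and Lemma 2.1] Mirzakhani's recursion has the form $[\tau_{\mathbf d}]_{h,n}=\sum_{l\ge0}\alpha_lF(l+d_1)$. Here $0\le\alpha_l-\alpha_{l-1}=O(4^{-l})$, with $\alpha_{-1}=0$, and the function $F$ does not depend on $d_1$. Applying (V1) to its terms gives
$$0\le F(m)\le8(n+2|\mathbf d|)V_{h,n-1}+16m\Big(V_{h-1,n+1}+\sum V_{h_1,|I|+1}V_{h_2,|J|+1}\Big).$$
The last sum is over stable splittings with $h_1+h_2=h$ and $I\sqcup J=\{2,\dots,n\}$.

Put $W_r=(r-1)!\,(4\pi^2)^r/\sqrt r$. By (V2) and (V3), $V_{h,n}=O(W_r)$ whenever $r=2h-2+n\ge1$. Also $V_{h,n}\asymp W_r$ when $r\asymp g$ and $n=O(H)$.

**Lemma 1.** Let $r\asymp g$ and $n=O(H)$.

(a) Let $1\le q\le4$. Consider the topological types with $n$ labelled boundary circles, total Euler characteristic $-r$, and $q$ components, each of negative Euler characteristic. The sum of $\prod_iV_{h_i,n_i}$ over these types is $\lesssim g^{1-q}W_r$.

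(b) If $2h-2+n=r$ and all $b_i\le H^3$, then
$$0\le1-\frac{V_{h,n}(\mathbf b)}{V_{h,n}\prod_i\psi(b_i)}\lesssim\frac1g .$$

*Proof.* (a) The case $q=1$ is above. For $q>1$, remove a component with the smallest value $j\le r/2$ of $|\chi|$. It is determined by $j$ and its at most $j+2$ labels. We have
$$W_jW_{r-j}=O\Big(W_r\Big/\tbinom rj\Big)=O\big(W_r(j/r)^j\big).$$
Splitting at $j=\sqrt r$ gives
$$\sum_{1\le j\le r/2}\min\{(n+1)^{j+2},2^n\}\,(j/r)^j\lesssim1/g .$$
The claim follows by induction on $q$.

(b) This is the argument of [MP, Proposition 3.1] and [NWX], with the dependence on $n$ tracked. By (V4) and (a),
$$[\tau_{\mathbf d}]-[\tau_{\mathbf d+\mathbf e_1}]=\sum_{l\ge0}(\alpha_l-\alpha_{l-1})F(l+d_1)\lesssim(1+|\mathbf d|)\,V_{h,n}/g .$$
By symmetry and telescoping, $V_{h,n}-[\tau_{\mathbf d}]\lesssim|\mathbf d|^2V_{h,n}/g$. Insert this in (V1) and use
$$\sum_{\mathbf d}|\mathbf d|^2\prod_i\frac{b_i^{2d_i}}{(2d_i+1)!}\le n\Big(\sum_ib_i^2\Big)\prod_i\frac{\sinh b_i}{b_i}.\qquad\blacksquare$$

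For a connected embedded subsurface $Q\subset Z$ with geodesic boundary, define
$$\operatorname{cost}(Q)=\tfrac12\big(\ell(\partial Q\setminus\partial Z)-\ell(\partial Q\cap\partial Z)\big).$$

**Lemma 2.** Let $Z$ be Weil–Petersson random in $\mathcal M_{h,n}(\mathbf b)$, where $g\le2h-2+n\le2g$, $0\le n\le4H$ and all $b_i\le H^3$. Let $m\in\{1,2\}$ and $0\le t\le2H$. The expected number of $Q$ with $\chi(Q)=-m$ and $\operatorname{cost}(Q)\le t$ is $\lesssim e^tg^{-m}$. The expected number of these with $Z\setminus Q$ disconnected is $\lesssim e^tg^{-m-1}$.

*Proof.* There are $\lesssim1$ choices for the type of $Q$ and for $\partial Q\cap\partial Z$. The complement has at most four components. Let $y_j$ be the lengths of the other boundary circles of $Q$; all are $O(H^3)$. By the integration formula, each topological type contributes at most
$$\frac1{V_{h,n}(\mathbf b)}\int_{\operatorname{cost}\le t}V_Q\,V_{Z\setminus Q}\prod_jy_j\,dy_j,$$
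where $V_Q$ and $V_{Z\setminus Q}$ are the moduli volumes at the given boundary lengths.

The polynomial $V_Q$ is $\lesssim1$. Apply (V1) to $V_{Z\setminus Q}$ and Lemma 1(b) to the denominator. The factors $\psi(b_i)$ of circles outside $Q$ cancel. Since $y\psi(y)\le e^{y/2}$ and $1/\psi(b)\le(1+b)e^{-b/2}$, the remaining length factors are $\lesssim e^{\operatorname{cost}(Q)}\le e^t$. The domain has volume $\lesssim1$.

Finally, sum over the types of the complement using Lemma 1(a) and $W_{r-m}/W_r\asymp g^{-m}$. $\blacksquare$

## 3. Roots and arcs

Let $P$ have shape $(x,y,z)$. Its *root* $a$ is its shortest cuff. Its *arc* $\eta$ is the simple geodesic arc in $P$ joining $a$ to itself perpendicularly. The endpoints of $\eta$ are its *feet*. Since $P$ retracts onto $a\cup\eta$, a subsurface with geodesic boundary that contains $a\cup\eta$ up to isotopy contains $P$.

Let $\lambda$ be the length of $\eta$. The feet cut $a$ into intervals of lengths $u<x/2$ and $x-u$. The right-angled pentagon formula [Bu, Chapter 2] gives
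$$c_y=s_\lambda s_u,\qquad c_z=s_\lambda s_{x-u}.$$
Differentiating, we get
$$\frac{2s_ys_z}{s_x}\,dy\,dz=\sinh\lambda\,d\lambda\,du. \tag{2}$$
This identity does not use the ordering of the cuffs.

Put $w=s_x^2s_\lambda^2$. The pentagon formulas give $w=c_y^2+c_z^2+2c_xc_yc_z$. By (2),
$$\kappa_x=\frac{2x}v\sinh\lambda\,d\lambda\,du=\frac{4x}{vs_x^2}\,du\,dw,\qquad \mu=\frac8v\,dx\,du\,dw. \tag{3}$$

On $\Omega=\{c_z+2c_xc_y\le c_{L_+}\}$ we have
$$x+y\le L_+,\qquad x\le L_+/2,\qquad z\le L_+,\qquad w\le(c_z+c_xc_y)^2\le e^{L_+}.$$
Hence
$$\kappa_x(\Omega)=O_S\big((1+x)^2e^{-x}\big). \tag{4}$$

Let $\Omega'$ be the subset of $\Omega$ where
$$u>\rho\qquad\text{and}\qquad R\le x+\lambda\le T .$$
Then $\mu(\Omega\setminus\Omega')\lesssim\rho$. Indeed, by (3), each of the following three parts has mass $\lesssim\rho$:

- the part where $u\le\rho$;
- the part where $x+\lambda<R$, on which $w\le e^R=\rho g$;
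- the part where $x+\lambda>T$, on which $\lambda\ge1$, so that $w\le e^{L_+}$ forces $x^2\lesssim\rho$.

By the integration formula, (V1) and (V3), pants with connected complement have mean measure at most $2\mu$. By Lemma 2, the expected number of pants with shape in $\Omega$ and disconnected complement is $\lesssim1/g$. So each of $\mathsf P_g$ and $\mathsf Q_g$ has a point in $\Omega\setminus\Omega'$ with probability $\lesssim\rho$.

It therefore suffices to prove Theorem A for $A\subset\Omega'$. We assume this in §§4–5, and write $\mathcal P$ for the finite set of pants in $X$ with shape in $A$.

## 4. Regular tuples

Call a subset of $\mathcal P$ *regular* if:

- any two of its roots are equal or disjoint;
- the interiors of its arcs are disjoint from one another and from all its roots;
- the union $\Theta$ of its roots and arcs has connected complement.

Subsets of regular sets are regular. A *regular tuple* is an ordering of a regular set. Pants that share a root may overlap.

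Put $K=\lceil H\rceil$, and let $\sigma$ be a regular $k$-tuple with $k\le K$. Equality of roots partitions the indices into *blocks* $B$, with roots $a_B$ of lengths $x_B$.

Every component of a regular neighbourhood of $\Theta$ has negative Euler characteristic, and so does its connected complement. The neighbourhood is therefore isotopic to an embedded subsurface $Y=\bigsqcup_BY_B$ with geodesic boundary. The component $Y_B$ contains the pants of the block $B$, and equals that pair of pants if $|B|=1$.

Let $Z_\sigma$ be the closure of $X\setminus Y$. Its type $(h,n)$ and boundary lengths $\mathbf b$ satisfy
$$2h-2+n=2g-2-k,\qquad n\le3k,\qquad \sum_ib_i\le2kT .$$
These lie in the range of Lemmas 1 and 2. For $k=0$ we take $Z_\sigma=X$.

### Parameters

Orient $a_B$ so that the first arc of the block lies on its left. The *position* of an arc consists of its side of $a_B$ and the midpoint $\xi\in\mathbb R/x_B\mathbb Z$ of the shorter interval between its feet. We take $\xi=0$ for the first arc. The feet are at $\xi^\pm=\xi\pm u/2$.

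The *parameter* $\omega_\sigma$ consists of the partition, the shapes and the positions. Define a measure $M_k$ on the space of all formal parameters as follows. For each partition take
$$\prod_B\Big(\nu(dx_B)\prod_{i\in B}\mathbf 1_A(x_B,y_i,z_i)\,\kappa_{x_B}(dy_i\,dz_i)\Big),$$
and give every arc other than the first of its block an independent uniform position. By (3), each such arc contributes, on each side of the root, the factor
$$v^{-1}\sinh\lambda\,d\lambda\,d\xi^-d\xi^+. \tag{5}$$

The image $\beta_k$ of $M_k$ in $A^k$ is the $k$th factorial moment measure of $\mathsf Q_g|_A$. To see this, condition on the roots and group the indices by equal roots.

Let $m_k$ be the mass of $M_k$. The exponential formula and (4) give
$$\sum_{k\ge0}\frac{4^km_k}{k!}=\exp\int\big(e^{4\kappa_x(A)}-1\big)\nu(dx)=O_S\big(e^{4\mu(A)}\big). \tag{6}$$

Call a parameter *typical* if every block with $|B|\ge2$ has $x_B\le2H/11$ and has all its feet at mutual distances greater than $\rho$. Let $m_k'$ be the mass of the atypical parameters.

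The two feet of one arc are more than $\rho$ apart because $A\subset\Omega'$. Two given arcs of a block have feet within $\rho$ of each other with probability at most $8\rho/x_B$. Marking an offending pair of arcs in the exponential formula gives
$$\sum_k\frac{4^km_k'}{k!}\le\Big(\sum_k\frac{4^km_k}{k!}\Big)\int8\kappa_x(A)^2e^{4\kappa_x(A)}\Big(\mathbf 1_{x>2H/11}+\frac{8\rho}x\Big)\nu(dx)\lesssim\rho\,e^{4\mu(A)}. \tag{7}$$

**Lemma 3.** Let $B$ be a block of a typical parameter, with $x_B\le2H/11$. There is a hyperbolic surface $Y_B$ with geodesic boundary that retracts onto a root $a_B$ and disjoint arcs $\eta_i$, $i\in B$, realizing the data of the block. It has the following properties.

(a) The only closed geodesic of length at most $L_+/2$ is $a_B$.

(b) The only geodesic arcs of length at most $T$ that are perpendicular to $a_B$ at both ends are the $\eta_i$.

(c) A segment of length at most $2H/11$ that leaves $a_B$ perpendicularly either runs along some $\eta_i$, or meets $a_B\cup\bigcup_i\eta_i$ only at its initial point.

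*Proof.* We have $\lambda_i\ge R-x_B\ge8H/11$. Take the complete hyperbolic cylinder with core length $x_B$. At each foot $f$, draw the normal ray on the prescribed side.

Let $\mathcal H_f(r)$ be the half-plane beyond the line perpendicular to this ray at distance $r$ from the core. Its projection to the core has half-width $\operatorname{arcsinh}(1/\sinh r)$. Define $r_0$ by $\sinh r_0\,\sinh(\rho/2)=1$, so that $r_0=H/11+O(1)$. The half-planes $\mathcal H_f(r_0)$ are then embedded and pairwise disjoint.

For each $i$, remove the smaller half-planes $\mathcal H_f(\lambda_i/2)$ at the two feet of $\eta_i$. Glue the two resulting lines, respecting orientation and matching the ends of the rays. This Schottky construction gives a complete surface without cusps that retracts onto the required graph. Let $Y_B$ be its convex core.

The glued lines are at distance at least $4H/11$ from $a_B$. A segment as in (c) therefore stays in the cylinder, where distinct normal rays are disjoint. This proves (c).

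Distinct lifts of the glued lines are at distance at least $8H/11-2r_0=6H/11-O(1)$. A closed geodesic other than $a_B$ must cross a glued line, so it is longer than $L_+/2$. This proves (a).

An arc as in (b) must also cross a glued line. Two crossings would force its length to be at least $14H/11-O(1)>T$. With exactly one crossing, it lifts to the common perpendicular of the two lifts of $a_B$ adjacent to one lifted line. Hence it is some $\eta_i$. $\blacksquare$

### The integration formula

**Proposition 4.** For $k\le K$ there are a set $\mathcal E_k$ of parameters, containing all typical ones, and a function $\varepsilon$ with $|\varepsilon|\lesssim1/g$ uniformly in $k$, such that for measurable $F\ge0$
$$\mathbb E\sum_{\sigma\text{ regular }k\text{-tuple}}F(\omega_\sigma,Z_\sigma)=\int_{\mathcal E_k}\mathbb E_\omega[F(\omega,Z)]\,(1+\varepsilon(\omega))\,M_k(d\omega).$$
Under $\mathbb E_\omega$, the surface $Z$ is Weil–Petersson random with the type and boundary lengths determined by $\omega$.

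The change of variables in Step 3 is a version of the formula of Anantharaman and Monk [AM2] for the Weil–Petersson measure in arc coordinates. We prove it directly, using Haar measure.

*Proof.* **Step 1: unfolding.** A *system* consists of disjoint labelled oriented curves $a_B$ and disjoint labelled oriented simple arcs $\eta_i$ in the cut surface. For $i\in B$, both ends of $\eta_i$ lie on one side of $a_B$. We require the union to have connected complement. Systems are taken up to isotopy, with the feet on the two sides of a curve sliding independently.

The mapping class orbit of a system is determined by the partition, the sides, and the cyclic order of the feet on each side. On any hyperbolic surface a system has a unique realization by closed geodesics and disjoint perpendicular arcs.

A regular tuple defines a system by orienting each arc from $\xi^-$ to $\xi^+$. Conversely, a system arises in this way exactly when its realization obeys our orientation conventions and has all its shapes in $A$, with $a_B$ as shortest cuff.

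Cutting $Y$ along a system leaves only annuli adjacent to $\partial Y$. So the stabilizer of the system is generated by the twists about the roots and the mapping classes supported in $Z$. Unfold the sum over one orbit as in [M1], using Wolpert's formula $\prod d\ell\,d\tau$ for the volume form. Given $Y$, the surface $Z$ has the Weil–Petersson law. The surface $Y$ is distributed according to
$$\frac{V_{h,n}(\mathbf b)}{V_g}\prod_ib_i\,db_i\prod_{\text{interior curves}}d\ell\,d\tau$$
on its Teichmüller space, with free boundary lengths, modulo twists about the roots. By (V3) and Lemma 1(b), this measure equals $(1+\varepsilon)v^{-k}\,\mathfrak m_Y$, where $|\varepsilon|\lesssim1/g$ and
$$\mathfrak m_Y=\prod_i2s_{b_i}\,db_i\prod_{\text{interior curves}}d\ell\,d\tau .$$

**Step 2: injectivity.** Each annulus of $Y\setminus\Theta$ lies between a closed geodesic and a right-angled polygonal curve. The side lengths of that curve determine its holonomy, and hence the annulus. Thus the parameter determines both the orbit and the point $Y$ modulo root twists.

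Let $\mathcal E_k$ be the set of parameters attained. It contains the typical ones, by Lemma 3 and because a block with one element is realized by a pair of pants.

**Step 3: the Jacobian.** It remains to show that $v^{-k}\mathfrak m_Y=M_k$ on $\mathcal E_k$. Both measures are products over blocks. For a block with one arc, both equal $\mu$.

Adding an arc to a block enlarges its surface $Y'$ by a pair of pants $Q$, glued along one or two boundary circles of $Y'$. Let $\lambda'$ be the length of the simple perpendicular in $Q$ joining the glued circles, or joining the glued circle to itself. Let $\zeta^\pm$ be the positions of its feet on $\partial Y'$.

If $Q$ is glued along one circle of length $b$ and has new cuffs $p,q$, then $\mathfrak m_{Y'}$ is multiplied by
$$\frac{2s_ps_q}{s_b}\,dp\,dq\,d\tau .$$
If it is glued along two circles of lengths $b,b'$ and has new cuff $p$, the factor is
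$$\frac{s_p}{2s_bs_{b'}}\,dp\,d\tau\,d\tau' .$$
Both factors equal $\sinh\lambda'\,d\lambda'\,d\zeta^-d\zeta^+$. In the first case this is (2). In the second it follows from the hexagon formula $\cosh\lambda'=(c_p+c_bc_{b'})/(s_bs_{b'})$.

Now fix $Y'$ and its holonomy. Let $\gamma\in PSL_2(\mathbb R)$ be the holonomy of the new free generator. The triple $(\zeta^-,\lambda',\zeta^+)$ describes the common perpendicular between a fixed line and the $\gamma$-image of a fixed line. The triple $(\xi^-,\lambda,\xi^+)$ of the new arc has the same description, with lifts of the root as the fixed lines. Hence, up to the signs of the foot coordinates,
$$\gamma=g_1\,e^{\zeta^-E}e^{\lambda'E'}e^{\zeta^+E}\,g_2=g_3\,e^{\xi^-E}e^{\lambda E'}e^{\xi^+E}\,g_4 .$$
Here the $g_j$ depend only on $Y'$, and
$$E=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad E'=\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

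Since $\operatorname{Ad}(e^{-\lambda E'})E=\cosh\lambda\,E+\sinh\lambda\,[E,E']$, Haar measure has density $\sinh\lambda$ in the coordinates $e^{\xi^-E}e^{\lambda E'}e^{\xi^+E}$. Haar measure on $PSL_2(\mathbb R)$ is bi-invariant, so
$$\sinh\lambda'\,d\lambda'\,d\zeta^-d\zeta^+=\sinh\lambda\,d\lambda\,d\xi^-d\xi^+ .$$
This agrees with (5). Induction on the number of arcs finishes the proof. $\blacksquare$

### Extending a regular tuple

Call $Z$ *good* if every connected subsurface $Q\subset Z$ with geodesic boundary and $\chi(Q)=-1$ satisfies both of the following:

- $\operatorname{cost}(Q)>R$;
- if $\operatorname{cost}(Q)\le T$, then $Z\setminus Q$ is connected.

By Lemma 2, under each law $\mathbb E_\omega$ the surface $Z$ fails to be good with probability $\lesssim e^R/g+e^T/g^2\lesssim\rho$.

**Lemma 5.** Let $\sigma$ be a regular tuple with $\omega_\sigma$ typical and $Z=Z_\sigma$ good. Then $\sigma\cup\{P\}$ is regular for every $P\in\mathcal P\setminus\sigma$.

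*Proof.* We start with two observations.

First, let $e$ be a simple geodesic arc through the interior of $Z$ with both ends on $\partial Z$. A neighbourhood of $e$ and the boundary circles it meets straightens to a pair of pants $Q_e$ with $\operatorname{cost}(Q_e)\le\ell(e)$. Therefore
$$\ell(e)>R. \tag{8}$$

Second, suppose a simple arc of length $D$ joins $\partial Z$ to an interior simple closed geodesic of length $x$, meeting them only at its ends. The same construction gives a pair of pants of cost at most $x+D$. Therefore
$$x+D>R. \tag{9}$$

Let $P$ have shape $(x,y,z)$, root $a$, and arc $\eta$ of length $\lambda$. Since $x\le L_+/2<R$, (8) shows that $a$ does not cross $\partial Z$. There are two cases.

*Case 1: $a$ lies in the interior of $Z$.* If $\eta$ met $\partial Z$, one of its end segments would contradict (9), because
$$x+\lambda/2\le L_+/4+T/2<R .$$
So $a\cup\eta$ lies in the interior of $Z$, and $P\subset Z$.

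If a cuff of $P$ lay in $\partial Z$, we would have $\operatorname{cost}(P)\le(x+z-y)/2\le L_+/2<R$. Hence $P$ is disjoint from $Y$. Finally $\operatorname{cost}(P)\le L_+\le T$, so $Z\setminus P$ is connected. The complement of $\Theta\cup a\cup\eta$ is obtained from it by attaching annuli, so it is connected too.

*Case 2: $a\subset Y_B$ for some block $B$.* Suppose first that $x_B>2H/11$. By typicality, $Y_B$ is a single pair of pants of $\sigma$, and $a$ is one of its cuffs. Then $x\ge x_B$, so $\lambda\le T-x<R$. By (8), $\eta\subset Y_B$. Hence $P=Y_B$, a contradiction.

Thus $x_B\le2H/11$, and Lemma 3(a) gives $a=a_B$. The arc $\eta$ is none of the $\eta_i$, so by Lemma 3(b) it leaves $Y_B$. Since $2R>T$, (8) shows that it makes exactly one excursion $e$ into $Z$. Its two remaining segments have total length less than $T-R=2H/11$. By Lemma 3(c), the interior of $\eta$ is disjoint from $\Theta$.

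It remains to show that $e$ does not separate $Z$. Suppose that it does. Then both its ends lie on one boundary circle, of length $b$ say. Since $\operatorname{cost}(Q_e)\le T$, the set $Z\setminus Q_e$ is connected. So one of the other two cuffs of $Q_e$ lies in $\partial Z$. The third cuff has length at most $b+\ell(e)$. This gives $\operatorname{cost}(Q_e)\le T/2<R$, a contradiction.

The two sides of $\eta$ can therefore be joined in $X\setminus(\Theta\cup\eta)$, so this set is connected. $\blacksquare$

## 5. Proof of Theorem A

Let $\mathcal G$ be the event that $\mathcal P$ is regular and $|\mathcal P|<K$. Call a regular set $\sigma$ with $|\sigma|\le K$ *blocked* if $|\sigma|=K$, or if $\sigma\cup\{P\}$ is not regular for some $P\in\mathcal P$. Let $e_n$ be the expected number of ordered blocked $n$-tuples. Proposition 4 and Lemma 5 give
$$e_n\lesssim\rho\,m_n+m_n'\quad(0\le n<K),\qquad e_K\le2m_K. \tag{10}$$

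Outside $\mathcal G$, every regular set of size at most $K$ lies in a blocked set. Indeed, add elements of $\mathcal P$ one at a time until the set is blocked. This must happen, since otherwise $\mathcal G$ would hold.

A blocked $n$-set contains $n!/(n-k)!$ ordered $k$-tuples. Hence the expected number of regular $k$-tuples occurring outside $\mathcal G$ is at most $\sum_{n=k}^Ke_n/(n-k)!$.

Let $\tilde\beta_k$ be the mean measure of the shapes of ordered $k$-tuples of distinct elements of $\mathcal P$, counted only on $\mathcal G$. In particular $\tilde\beta_0=\mathbb P(\mathcal G)$, while $\beta_0=1$. On $\mathcal G$ every tuple is regular. So for $k\le K$, Proposition 4 gives, in variation norm,
$$\|\tilde\beta_k-\beta_k\|\lesssim\frac{m_k}g+m_k'+\sum_{n=k}^K\frac{e_n}{(n-k)!}.$$
For $k>K$ we have $\tilde\beta_k=0$, and the norm is $m_k$.

Multiply by $2^k/k!$ and sum over $k$. The coefficient of $e_n$ becomes $3^n/n!$. By (6), (7) and (10),
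$$\sum_{k\ge0}\frac{2^k}{k!}\|\tilde\beta_k-\beta_k\|\lesssim\big(\rho+(3/4)^K\big)e^{4\mu(A)}\lesssim\rho\,e^{4\mu(A)}. \tag{11}$$

Now let $F$ be a measurable function of finite point configurations with $|F|\le1$. By inclusion–exclusion, for each configuration $\mathcal C$,
$$F(\mathcal C)=\sum_{\sigma\subset\mathcal C}\hat F(\sigma),\qquad \hat F(\sigma)=\sum_{\tau\subset\sigma}(-1)^{|\sigma|-|\tau|}F(\tau),\qquad |\hat F(\sigma)|\le2^{|\sigma|}.$$
Taking expectations, with absolute convergence guaranteed by (6),
$$\big|\mathbb E[\mathbf 1_{\mathcal G}F(\mathsf P_g|_A)]-\mathbb EF(\mathsf Q_g|_A)\big|\le\sum_{k\ge0}\frac{2^k}{k!}\|\tilde\beta_k-\beta_k\| .$$
The term $k=0$ of (11) also bounds $\mathbb P(\mathcal G^c)$. This proves Theorem A. $\blacksquare$

## 6. From pants to geodesics

We use a classification of Anantharaman and Monk [AM1, Proposition 8.8], in the form recalled in [HWX, §3]:

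> If a closed geodesic $\gamma$ fills a hyperbolic one-holed torus or three-holed sphere $Q$, then either $\ell(\partial Q)\le\ell(\gamma)$, or $Q$ is a three-holed sphere and $\gamma$ is a corkscrew.

In those papers, corkscrews are called figure-eights and one-sided iterated eights.

**Lemma 6.** Outside an event of probability $\lesssim g^{-1/2}$, every non-simple closed geodesic of length at most $L_+$ is a corkscrew in a unique pair of pants.

*Proof.* By Lemma 2 we may assume that $X$ has no connected subsurface with geodesic boundary of either of the following kinds:

- $\chi=-2$ and boundary length at most $2L_+$;
- $\chi=-1$ and boundary length at most $L_+$.

Let $\gamma$ be non-simple with $\ell(\gamma)\le L_+$. For a connected subgraph $\Gamma$ of $\gamma$, let $N(\Gamma)$ be a regular neighbourhood with its complementary discs filled in. Its Euler characteristic is $\chi(\Gamma)$ plus the number of disc faces. Adding one edge therefore lowers it by at most one.

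If $\chi(N(\gamma))\le-2$, then some $N(\Gamma)$ has $\chi=-2$. Straighten its boundary and glue any circles that coincide. This gives a subsurface of the first excluded kind. If $\chi(N(\gamma))\ge0$, the primitive geodesic $\gamma$ would be simple.

So $\gamma$ fills a surface with $\chi=-1$ and embedded interior. By the classification and the second exclusion, this surface is a three-holed sphere and $\gamma$ is a corkscrew.

By (1), each cuff is shorter than $\gamma$. If two cuffs coincided in $X$, we would get a one-holed torus of the second excluded kind. So we have a pair of pants, and it is unique because $\gamma$ fills it. $\blacksquare$

### Computations in the model

The functions $U_j(p)$ and $U_{j+1}(p)/c_p=U_j(p)+c_{jp}/c_p$ are nondecreasing in $p$, and $U_{j+1}\ge U_j$. So the right side of (1) does not increase when we exchange $p>q$, or when we exchange $q>r$. The shortest $j$-corkscrew therefore has $(p,q,r)=(x,y,z)$, and its length increases with $j$. Outside the exceptional event of Lemma 6, it follows that for $0\le L\le L_+$,
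$$\ell_k>L\iff\mathsf P_g(A_{k,L})=0. \tag{12}$$
In the model, for any Borel set $A$,
$$\mathbb P(\mathsf Q_g(A)=0)=\exp\Big(-\int\big(1-e^{-\kappa_x(A)}\big)\nu(dx)\Big). \tag{13}$$

Put $t=e^L/v$. We have $\kappa_x=\frac{16x}{vs_x}\,dc_y\,dc_z$, and the slice of $A_{k,L}$ is a triangle in these coordinates. Thus
$$\kappa_x(A_{k,L})=\frac8v\,f_k(x)\,\big(c_L-(U_k(x)+U_{k+1}(x))c_x\big)_+^2 .$$
Note that $f_k(x)=O_k((1+x)e^{-kx})$ and $(U_k+U_{k+1})c_x=O_k(e^{(k+1)x/2})$. Using $\min(1,\theta)\le\sqrt\theta$, we obtain
$$0\le2tf_k(x)-\kappa_x(A_{k,L})=O_k\big(t\,f_k(x)\,e^{((k+1)x-L)/4}\big). \tag{14}$$
For $k\ge2$ we have $\int f_k\,d\nu<\infty$, so $\mu(A_{k,L})=O_k(t)$.

For $k=1$ and $c_L\ge3$, substitute $p=c_x$. Let $p_*=\sqrt{c_L/2}+O(1)$ be the positive solution of $p_*(1+2p_*)=c_L$. Then
$$\mu(A_{1,L})=\frac{32}v\int_1^{p_*}\frac{(c_L-p(1+2p))^2}{1+2p}\,dp=\frac{32}v\Big(\frac{c_L^2}2\log\frac{1+2p_*}3-c_Lp_*^2+\frac{p_*^4}2+O(c_L^{3/2})\Big).$$
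Simplifying, and separately differentiating under the integral sign, gives
$$\mu(A_{1,L})=(L-c_*)t+O(te^{-L/4}),\qquad \frac d{dL}\mu(A_{1,L})=(L+O(1))\,t. \tag{15}$$
These estimates hold for all $L\ge0$, since $A_{1,L}$ is empty when $c_L<3$.

### Proof of Theorem B

By Lemma 6, it suffices to apply Theorem A to the shapes that contribute to each window.

For the first window take $A=A_{1,H}$. By (15), $e^{4\mu(A)}=O(g^{1/(2\pi^2)})$. The claim follows because
$$\frac1{11}-\frac1{2\pi^2}=0.0402\ldots>\frac1{25}.$$

For the second window take $A=A_{1,a_g+S}\cup A_{2,H+S}$, which has $\mu(A)=O_S(1)$. $\blacksquare$

### Proof of Theorem D

Combine (12) and (13) with Theorem A, using the bounds on $\mu(A)$ above.

For $k\ge2$, (14) lets us replace $\kappa_x(A_{k,L})$ by $2tf_k(x)$ in (13). The error is $O_k(te^{-L/4})=O_{k,S}(g^{-1/4})$; the relevant integral converges because $(k+1)/4<k-1$. At $L=H+s$ we have $2t=e^s/(4\pi^2)$. This proves (ii) for $s\ge-H$. For $s<-H$, the probability equals $1$ and the main term is $1-O_k(1/g)$.

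For $k=1$, put $\phi(\theta)=e^{-\theta}-1+\theta$. The exponent in (13) is
$$-\mu(A_{1,L})+\int\phi(\kappa_x(A_{1,L}))\,\nu(dx).$$
Since $0\le\phi'(\theta)\le\theta$, (14) shows that replacing $\kappa_x(A_{1,L})$ by $2tf_1(x)$ in this integral costs $O(t^2e^{-L/4})$. Together with (15), this proves the first formula in (i).

We turn to the expectation. Every surface has $\ell_1=O(H)$ [HSWX, Lemma 2.7]. By the formula just proved, $\mathbb P(\ell_1>H)=O(g^{-1/(8\pi^2)})$. So, up to an error $O(H^{-2})$, $\mathbb E\ell_1$ is the integral of the main term in (i) over $0\le L\le H$.

Let $L_0$ solve $(L_0-c_*)e^{L_0}=v$, and put $m=L_0-c_*\sim H$. For $L=L_0+s$ we have $t=e^s/m$. On the range $-L_0\le s\le H-L_0=\log H+O(1)$, the main term equals
$$\exp\Big(-e^s-\frac{se^s}m+O\Big(\frac{e^{2s}}{m^2}\Big)\Big)=e^{-e^s}\Big(1-\frac{se^s}m\Big)+O\Big(\frac{(1+s^2)e^{2s}e^{-e^s/2}}{m^2}\Big).$$
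Integrating, and using $\int_{\mathbb R}se^se^{-e^s}ds=-\gamma_E$, we get
$$\mathbb E\ell_1=L_0-\gamma_E+\gamma_E/m+O(H^{-2}).$$
Iterating the equation $L_0=\log v-\log(L_0-c_*)$ gives
$$L_0=a_g+\log(8\pi^2)+\frac{\log H+c_*-\log(8\pi^2)}H+O\Big(\frac{\log^2H}{H^2}\Big).$$
This completes the proof. $\blacksquare$

### Proof of Theorem C

By Theorem B we may work in the model. Put $L=a_g+S$ and $A=A_{1,L}$, so that $t=e^S/(8\pi^2H)$.

A shape carries at least two figure-eights of length at most $L$ exactly when it lies in $A'=\{c_y+2c_xc_z\le c_L\}\subset A$. The triangle computation and dominated convergence give
$$\mu(A')=\frac{32}v\int_1^{p_*}\frac{(c_L-p(1+2p))^2}{2p(1+2p)}\,dp\sim4t\log\tfrac32. \tag{16}$$

*Upper bounds.* The roots with exactly one point in $A$ produce a Poisson process with intensity $e^{-\kappa_x(A)}\mu|_A$. Hence $\mathsf Q_g|_A$ is within
$$O\Big(\int\kappa_x(A)^2\,\nu(dx)\Big)=O(t^2)$$
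of the Poisson process with intensity $\mu|_A$.

By (16), with probability $1-O(t)$ each point of $\mathsf Q_g|_A$ contributes exactly one figure-eight. So $\Xi_g$ is within $O_S(1/H)$ of a Poisson process. By (15), the intensity of this process has density
$$\frac{e^s}{8\pi^2}\Big(1+\frac{s-\log H+O(1)}H\Big),\qquad -a_g\le s\le S .$$
It differs from the intensity of $\Pi$ by $O_S(\log H/H)$ in variation norm. That norm bounds the distance between the two Poisson laws, so both upper bounds follow.

*Lower bound for $\Pi$.* By (13)–(15), the probability of having no point is
$$\exp\Big(-\frac{e^S}{8\pi^2}\Big(1-\frac{\log H}H\Big)+O_S(1/H)\Big).$$
This differs from the corresponding probability for $\Pi$ by an amount $\asymp_S\log H/H$.

*Lower bound for every Poisson process.* For a random count $N$, put
$$\Delta(N)=\mathbb P(N=0)-(\mathbb E\,2^{-N})^2 .$$
This functional vanishes on Poisson laws and is 3-Lipschitz in total variation.

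In the model, the number of figure-eights of length at most $L$ is $N=\sum_{j\ge1}jN_j$, where $N_j$ counts the roots that contribute exactly $j$ of them. The $N_j$ are independent Poisson variables, with means $q_j$ say. Therefore
$$\Delta(N)=e^{-\sum_jq_j}\Big(1-\exp\Big(-\sum_{j\ge2}(1-2^{1-j})q_j\Big)\Big).$$
Here $\sum_jq_j\le\mu(A)=O_S(1)$. By (14) and (16),
$$\sum_{j\ge2}q_j\ge\int\big(1-e^{-\kappa_x(A')}\big)\nu(dx)\sim4t\log\tfrac32 .$$
So $\Delta(N)$ is at least a positive constant, depending on $S$, times $1/H$. This proves the last bound. $\blacksquare$
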